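\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb,bm}
\usepackage{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\O{\mathcal O}
\def\p{\mathfrak p}
\def\PP{\mathfrak P}
\def\ve{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Cl}{Cl}

\begin{document}

\title[Totally real fields of odd degree with few unit signatures]{Totally real number fields of odd degree\\ with few unit signatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
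We study the signatures of units in totally real number fields of odd degree $n$. Dummit and Voight conjectured that every unit signature rank from $1$ to $n$ occurs. We prove that each rank between $(n+1)/3$ and $(n+1)/2$ is attained by infinitely many $S_n$-fields. Ranks below $(n+1)/2$ cannot be forced by unramified quadratic extensions, and we reach them using quartic reciprocity. Finally, we give applications to narrow class groups and to universal quadratic forms.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

A real quadratic field has units with all possible signs precisely when its fundamental unit has norm $-1$, and deciding when this happens is one of the classical problems on Pell's equation. In a totally real field $K$ of degree $n$, the signatures of units form a subspace of $\F_2^n$. Its dimension is called the \emph{unit signature rank} of $K$. It equals $n$ if there are units of all signatures, and it equals $1$ if $K$ has a totally positive system of fundamental units. Which values does it take?

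For odd $n$, Dummit and Voight \cite{DV} conjectured that each of the ranks $1,\dots,n$ occurs for a positive proportion of the totally real \emph{$S_n$-fields}, i.e., of the fields of degree $n$ whose Galois closure has group $S_n$. Small ranks are predicted to be very rare, and even their existence is hard to prove. In this paper, we construct fields whose rank is as small as about one third of the degree.

\medskip

Let us first recall what is known. Breen, Varma, and Voight \cite{BVV}, in an appendix with Elkies, found infinitely many cyclic cubic fields of rank $1$. By an argument of Dummit, Dummit, and Kisilevsky \cite{DDK}, composita of these fields show that the difference between the degree and the rank is unbounded. Dummit and Kisilevsky \cite{DK} obtained the latter result for multiquadratic fields, and also gave families of biquadratic fields of each rank. In the opposite direction, Ho, Shankar, and Varma \cite{HSV} produced $S_n$-fields of odd degree with units of all signatures, provided that there is a complex place.

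The value $(n+1)/2$ is a natural threshold in odd degree. To bound the rank from above without knowing all the units, one can exhibit a quadratic extension of $K$ that is ramified only at real places, as such an extension imposes a linear condition on the signatures of units. However, by the theorem of Armitage and Fr\"ohlich \cite{AF}, at most $(n-1)/2$ independent conditions arise in this way. For odd $n\geq 7$, we do not know of any infinite family of totally real fields of degree $n$ and rank less than $(n+1)/2$ in the literature. Our main result provides such families.

\begin{theorem}\label{thm:main}
Let $n\geq 3$ be odd, and let $s$ be an integer such that
\[
\frac{n+1}{3}\leq s\leq \frac{n+1}{2}.
\]
Then there are infinitely many totally real $S_n$-fields of degree $n$ whose unit signature rank is exactly $s$. Moreover, the Galois closure can be chosen linearly disjoint from any given number field.
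\end{theorem}

This settles the existence of the fields predicted by Dummit and Voight in the stated range. It falls short of their full conjecture: we do not obtain positive proportions, and we do not cover the other ranks, in particular rank $1$.

The unit signature rank governs the difference between the class group and the narrow class group. It is also relevant to universal quadratic forms, since each square class of totally positive units needs its own variable (cf.\ \cite[Section 4]{DKM}). We thus get the following.

\begin{corollary}\label{cor:main}
Let $n\geq 3$ be odd and let $k=\lfloor (n+1)/6\rfloor$. There are infinitely many totally real $S_n$-fields $K$ of degree $n$ such that
\begin{enumerate}
\item the narrow class group of $K$ contains $(\Z/4\Z)^{k}\times(\Z/2\Z)^{(n-1)/2}$,
\item every classical universal quadratic form over $K$ has at least $2^{\lfloor (2n-1)/3\rfloor}$ variables.
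\end{enumerate}
\end{corollary}

Our fields are defined by polynomials with prescribed values at certain points. Polynomials taking the value $\pm1$ at many integers were used by Ankeny, Brauer, and Chowla \cite{ABC} to get explicit units, and for $s=(n+1)/2$, our construction is a variant of theirs. Prescribing perfect powers as the values goes back to the constructions of ideal classes by Yamamoto \cite{Ya} and Nakano \cite{Na}. In real quadratic fields, quartic residue symbols have been used to determine the signs of units since the work of Dirichlet and Scholz \cite{Sch}. The new step is to let a Gaussian point and several rational points collide modulo a prime $p\equiv 3\pmod 4$. Quartic reciprocity then shows that every unit is a square modulo a prime ideal $\p$ above $p$. Consequently, quadratic extensions may ramify at $\p$ and still restrict the signs of units, and the Armitage--Fr\"ohlich bound no longer applies to them.

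In Section \ref{sec:prelim}, we explain this method and state the results that we need. The interpolation points are chosen in Section \ref{sec:nodes}, where we use the theorem of Green, Tao, and Ziegler on prime values of linear forms. We construct the defining polynomial locally in Section \ref{sec:local} and globally in Section \ref{sec:global}. Theorem \ref{thm:main} is proved in Section \ref{sec:signatures}, and Corollary \ref{cor:main} in Section \ref{sec:appl}. We close with comments on the remaining ranks in Section \ref{sec:other}.

\section{Preliminaries on number fields}\label{sec:prelim}

Let $K$ be a totally real number field with the ring of integers $\O_K$ and the real embeddings $\sigma_1,\dots,\sigma_n$. The \emph{signature} of $\alpha\in K^\times$ is the vector $\sgn(\alpha)\in\F_2^n$ whose $r$-th coordinate is $1$ if and only if $\sigma_r(\alpha)<0$. Thus the unit signature rank is $\dim\sgn(\O_K^\times)$. We equip $\F_2^n$ with the standard bilinear form $\langle\cdot,\cdot\rangle$.

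The letter $i$ always stands for $\sqrt{-1}$, and we put $\Z_p[i]=\Z_p\otimes\Z[i]$. A bar denotes the automorphism $i\mapsto -i$. By $v_p$ we mean the valuation on $\overline{\Q}_p$ with $v_p(p)=1$, and by $v_\p$ the normalized valuation at a prime ideal $\p$. We will repeatedly use that an element $\alpha$ of a finite extension of $\Q_p$ is a fourth power there whenever
\begin{equation}\label{eq:fourth}
\alpha\equiv 1\pmod{p}\ \text{ if $p$ is odd},\qquad \alpha\equiv 1\pmod{16}\ \text{ if }p=2.
\end{equation}
Indeed, the binomial series for $\alpha^{1/4}$ converges in both cases.

\subsection{Method for bounding the signature rank}

Let $E$ be a number field containing the $m$-th roots of unity. We use the following facts about the Hilbert symbols $(\alpha,\beta)_v$ of order $m$, see \cite[Sections V.3 and VI.8]{Ne}. Their product over all places $v$ of $E$ is $1$. The symbol is trivial if $\alpha$ is an $m$-th power in $E_v$. If $m=2$ and $v$ is real, then it is $-1$ exactly when both $\alpha$ and $\beta$ are negative at $v$. Finally, if $\p\nmid m$ and $v_\p(\ve)=0$, then
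\[
(\alpha,\ve)_\p=\left(\frac{\ve}{\p}\right)_m^{v_\p(\alpha)},
\]
where $\left(\frac{\ve}{\p}\right)_m$ is the $m$-th root of unity congruent to $\ve^{(N\p-1)/m}$ modulo $\p$.

\begin{lemma}\label{lem:quartic}
Let $L=K(i)$, and let $\p\nmid 2$ be a prime of $K$ that splits in $L$ as $\PP\overline{\PP}$. Assume that there is $\zeta\in L^\times$ which is a fourth power in the completions of $L$ at all primes above $2$, and which satisfies
\[
\zeta\O_L=\PP^3\,\overline{\PP}\,\mathfrak A^4
\]
for some fractional ideal $\mathfrak A$. Then every $\ve\in\O_K^\times$ is a square modulo $\p$.
\end{lemma}

\begin{proof}
Since $\overline{\ve}=\ve$, the symbol $\big(\frac{\ve}{\overline{\PP}}\big)_4$ is the conjugate, and so the inverse, of $\big(\frac{\ve}{\PP}\big)_4$. The field $L$ is totally complex, and so the product formula for $(\zeta,\ve)$ with $m=4$ gives
\[
1=\left(\frac{\ve}{\PP}\right)_4^3\left(\frac{\ve}{\overline{\PP}}\right)_4=\left(\frac{\ve}{\PP}\right)_4^2=\left(\frac{\ve}{\p}\right)_2.
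\]
The last equality holds because $\PP$ and $\p$ have the same residue field.
\end{proof}

\begin{lemma}\label{lem:quadratic}
Let $\p_1,\dots,\p_k$ be primes of $K$ not dividing $2$ such that every unit of $K$ is a square modulo each of them. Assume that $\alpha\in K^\times$ is a square in the completions at all primes above $2$, and that $v_\p(\alpha)$ is even for all $\p\notin\{\p_1,\dots,\p_k\}$. Then $\langle\sgn(\alpha),\sgn(\ve)\rangle=0$ for every $\ve\in\O_K^\times$.
\end{lemma}

\begin{proof}
The quadratic symbols $(\alpha,\ve)_\p$ are trivial at all finite primes. Hence their product over the real places, which is $(-1)^{\langle\sgn(\alpha),\sgn(\ve)\rangle}$, equals $1$.
\end{proof}

\subsection{Prime values of linear forms}

The following theorem is a consequence of the Main Theorem of Green and Tao \cite{GT1}, whose hypotheses were proved in \cite{GT2,GTZ}.

\begin{theorem}[Green--Tao--Ziegler]\label{thm:gtz}
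Let $\psi_1,\dots,\psi_m\in\Z[X_1,\dots,X_d]$ be polynomials of degree $1$ whose homogeneous parts are pairwise linearly independent. Assume that for every prime $p$, there is a point of $\Z^d$ at which none of them is divisible by $p$. Let $\mathcal C\subseteq\R^d$ be a translate of a nonempty open convex cone on which all of them are positive. Then there is a point of $\mathcal C\cap\Z^d$ at which $\psi_1,\dots,\psi_m$ all take prime values.
\end{theorem}

\section{Interpolation nodes}\label{sec:nodes}

Until the end of Section \ref{sec:signatures}, we fix $n$ and $s$ as in Theorem \ref{thm:main} and put $k=\frac{n+1}{2}-s$. Thus
\begin{equation}\label{eq:nsk}
n=2s+2k-1,\qquad 0\leq 2k\leq s,\qquad 2\leq s<n.
\end{equation}
We also fix a finite Galois extension $M$ of $\Q$ containing $i$. Our aim is to find one totally real field of degree $n$ and rank $s$ whose defining polynomial has Galois group $S_n$ over $M$.

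\subsection{Auxiliary primes}\label{subsec:aux}

The first set of primes will control the Galois group. Choose distinct integers $r_1=0,r_2,\dots,r_n$ such that $G(x)=\prod_{h=1}^n(x-r_h)$ has $n-1$ distinct critical values. This is possible, as the condition on the roots is Zariski open, nonempty, and invariant under translation. By a theorem of Hilbert \cite[Theorem 4.4.1]{Se}, the polynomial $1+tG(x)$ then has Galois group $S_n$ over $M(t)$. By Hilbert's irreducibility theorem, we can fix a nonzero $t\in\Z$ such that
\[
\varphi(x)=1+tG(x)
\]
has Galois group $S_n$ over $M$.

For each partition of $n$, the Chebotarev density theorem gives a prime $\ell$ that splits completely in $M$ and such that $\varphi\bmod\ell$ is separable of degree $n$, with the degrees of its irreducible factors given by this partition. We take $\ell$ so large that $r_1,\dots,r_n$ are distinct modulo $\ell$. Let $\mathcal L$ be the finite set of the primes chosen in this way. All of them are congruent to $1$ modulo $4$.

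The second set consists of $k$ distinct primes $p_1,\dots,p_k>s+1$ that are congruent to $3$ modulo $4$. For each $j$, we fix an integer $u_j$ such that $u_j^2+1$ is a quadratic nonresidue modulo $p_j$. It exists because the least positive nonresidue is preceded by a residue. Note that $p_j\nmid u_j$.

\subsection{Choice of the nodes}

We will prescribe the values of our polynomial at the \emph{nodes}
\[
a_1,\dots,a_s\in\Z,\quad b_1,\dots,b_k\in\tfrac{1}{256}\Z,\quad c_1,\dots,c_{s-k}\in\Z,\quad z_1,\overline{z}_1,\dots,z_k,\overline{z}_k\in\Z[i].
\]
By \eqref{eq:nsk}, there are exactly $n+1$ of them. We put $B_j=256b_j$ and
\[
H(x)=\prod_{h=1}^{s}(x-a_h)\prod_{h=1}^{s-k}(x-c_h)\prod_{j=1}^{k}(x-z_j)(x-\overline{z}_j)\in\Z[x].
\]
This polynomial has degree $n+1-k$.

\begin{proposition}\label{prop:nodes}
There are pairwise distinct nodes such that
\begin{equation}\label{eq:order}
c_{s-k}<\dots<c_{k+1}<a_1=0<a_2<\dots<a_s<b_1<c_1<b_2<c_2<\dots<b_k<c_k
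\end{equation}
and the following conditions hold.
\begin{enumerate}
\item $B_j\equiv 1\pmod{16}$ for all $j$.
\item Modulo every $\ell\in\mathcal L$, we have $a_h\equiv r_h$, $b_j\equiv r_n$, and $c_h\equiv z_j\equiv 0$ for all $h$ and $j$.
\item For $1\leq j\leq k$, we have modulo $p_j^2$ that
\[
b_j\equiv s+1+u_jp_j,\qquad c_j\equiv\dots\equiv c_k\equiv s+1,\qquad z_j\equiv s+1+p_ji.
\]
Modulo $p_j$, we have $a_h\equiv h-1$ for all $h$, $b_h\equiv s$ for $h\neq j$, and all the remaining $c_h$ and $z_h$ are congruent to $0$.
\item If $p\equiv 3\pmod 4$ is a prime different from $p_1,\dots,p_k$, then $v_p(H(b_j))=0$ for all $j$.
\end{enumerate}
\end{proposition}

\begin{proof}
We start with the nonreal nodes. Let $e_j$ be a power, with positive exponent, of the product of all the primes in $\mathcal L\cup\{p_h: h\neq j\}$ such that $e_j\equiv 1\pmod{p_j^2}$. Put $z_j=e_j(s+1+p_ji)$. These numbers and their conjugates are distinct and satisfy the required congruences.

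Now consider $a_2,\dots,a_s$, $B_1,\dots,B_k$, and $c_1,\dots,c_{s-k}$ as integer unknowns, and let $a_1=0$. Restrict each unknown to one residue class modulo $m=16\prod_j p_j^2\prod_{\ell\in\mathcal L}\ell$ on which (1)--(3) hold, and write it as a constant plus $m$ times a new variable. In the new variables, the inequalities \eqref{eq:order} define a translate $\mathcal C$ of a nonempty open convex cone. If $k=0$, any integer point of $\mathcal C$ finishes the proof.

Let $k\geq 1$. For each $j$ and each node $\nu\in\{a_1,\dots,a_s,c_1,\dots,c_{s-k}\}$, put
\[
\psi_{j,\nu}=
\begin{cases}
(256\nu-B_j)/p_j&\text{if }\nu\in\{c_j,\dots,c_k\},\\
B_j-256\nu&\text{otherwise}.
\end{cases}
\]
These are polynomials of degree $1$ in the new variables with integer coefficients. They are positive on $\mathcal C$, and their homogeneous parts are pairwise linearly independent. By (1), all their values are congruent to $1$ modulo $4$. By (2) and (3), the values are never divisible by any $\ell\in\mathcal L$ or by any $p_h$; here we use $s<n$, $p_h>s+1$, and $p_h\nmid u_h$. Modulo a prime $p\nmid m$, we can take all $B_j\equiv 1$ and all $\nu\equiv 0$, and then no $\psi_{j,\nu}$ vanishes. By Theorem \ref{thm:gtz}, we can choose the nodes so that all the $\psi_{j,\nu}$ are primes, necessarily congruent to $1$ modulo $4$.

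Let $p$ be as in (4). Then $v_p(b_j-\nu)=0$ for all the nodes $\nu$ considered above. Further,
\[
(b_j-z_h)(b_j-\overline{z}_h)=\big(b_j-e_h(s+1)\big)^2+(e_hp_h)^2
\]
is a $p$-adic unit, since $p\equiv 3\pmod 4$ and $p\nmid e_hp_h$. This proves (4).
\end{proof}

From now on, the nodes are fixed. Let $S$ be the finite set consisting of $2$, the primes $p_1,\dots,p_k$, the primes in $\mathcal L$, and all the primes dividing the norm of $256(\nu-\mu)\in\Z[i]$ for some nodes $\nu\neq\mu$.

Let $R$ be $\Z$ or $\Z_p$. We say that a polynomial $f\in R[x]$ of degree at most $n$ is \emph{admissible} over $R$ if
\begin{equation}\label{eq:adm}
f(a_h)=1,\qquad 256^nf(b_j)=-y_{b_j}^2,\qquad f(c_h)=y_{c_h}^2,\qquad f(z_j)=y_{z_j}^4
\end{equation}
for all $h$ and $j$, with some $y_{b_j},y_{c_h}\in R$ and $y_{z_j}\in R[i]$.

\section{Local polynomials}\label{sec:local}

In this section, we define a polynomial $f_p$ admissible over $\Z_p$ for every $p\in S$.

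\subsection{The prime $2$}

Put
\begin{equation}\label{eq:f2}
f_2(x)=1-16^nx^{n-s}\prod_{h=1}^s(x-a_h).
\end{equation}
Then $f_2(a_h)=1$, and the values $f_2(c_h)$ and $f_2(z_j)$ are congruent to $1$ modulo $16$. Moreover,
\[
256^nf_2(b_j)=256^n-16^nB_j^{n-s}\prod_{h=1}^s(B_j-256a_h)\in -16^n(1+16\Z_2)
\]
by Proposition \ref{prop:nodes}(1). Thus $f_2$ is admissible by \eqref{eq:fourth}.

\subsection{The primes $p_j$}

At these primes, the nodes $b_j,c_j,\dots,c_k,z_j,\overline{z}_j$ collide. We place two conjugate roots of the polynomial in the same residue class.

\begin{lemma}\label{lem:special}
Let $p=p_j$ and $\theta_0=z_j-p^4/(z_j-\overline{z}_j)\in\Z_p[i]$. There is a polynomial $f_p$ admissible over $\Z_p$ such that $f_p(\theta_0)=0$, $v_p(f_p'(\theta_0))=1$, and for every node $\nu$,
\begin{equation}\label{eq:valspecial}
v_p(f_p(\nu))=
\begin{cases}
2&\text{if }\nu\in\{b_j,c_j,\dots,c_k\},\\
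4&\text{if }\nu\in\{z_j,\overline{z}_j\},\\
0&\text{otherwise}.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
We use Proposition \ref{prop:nodes}(3) throughout. As $v_p(z_j-\overline{z}_j)=1$, we have $v_p(\theta_0-z_j)=3$ and $\theta_0\equiv s+1+pi\pmod{p^2}$. Put
\[
Q(x)=(x-\theta_0)(x-\overline{\theta}_0)\in\Z_p[x],
\]
so that $Q\equiv(x-s-1)^2\pmod p$. The $s+2$ numbers $a_1,\dots,a_s,s,s+1$ are distinct modulo $p$, and $Q$ takes unit values at all of them except for the last one. Thus there is $P\in\Z_p[x]$ of degree at most $s+1$ such that
\[
P(a_h)=Q(a_h)^{-1},\qquad P(s)=-Q(s)^{-1},\qquad P(s+1)=1.
\]
Let $f_p=PQ$. Since $k\geq 1$ and $s\geq 2$, its degree is at most $s+3\leq n$. Clearly $f_p(a_h)=1$ and $f_p(\theta_0)=0$, and $f_p'(\theta_0)=P(\theta_0)(\theta_0-\overline{\theta}_0)$ has valuation $1$.

At the nodes congruent to $0=a_1$, the value of $f_p$ is congruent to $1$ modulo $p$. At the nodes $b_h$ with $h\neq j$, it is congruent to $-1$. At the remaining nodes, we have $P\equiv 1\pmod p$, and so
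\begin{align*}
f_p(c_h)&\in p^2(1+p\Z_p)\qquad\text{for }j\leq h\leq k,\\
f_p(b_j)&\in p^2(u_j^2+1)(1+p\Z_p),\\
f_p(z_j)&=p^4\,\frac{z_j-\overline{\theta}_0}{z_j-\overline{z}_j}\,P(z_j)\in p^4(1+p\Z_p[i]).
\end{align*}
This gives \eqref{eq:valspecial}. Both $-1$ and $u_j^2+1$ are nonresidues modulo $p$, and so $-f_p(b_j)$ is a square. All the other conditions in \eqref{eq:adm} follow from \eqref{eq:fourth}.
\end{proof}

\subsection{The remaining primes}

\begin{lemma}\label{lem:other}
Let $p\in S\setminus\{2,p_1,\dots,p_k\}$. There is a polynomial $f_p$ admissible over $\Z_p$ whose values at all the nodes are units. If $p\in\mathcal L$, then we can moreover assume that $f_p\equiv\varphi\pmod p$.
\end{lemma}

\begin{proof}
If $p\in\mathcal L$, take
\[
f_p(x)=1+t\prod_{h=1}^s(x-a_h)\prod_{h=s+1}^n(x-r_h).
\]
By Proposition \ref{prop:nodes}(2), we have $f_p\equiv\varphi\pmod p$, and the values at all the nodes are congruent to $1$. As $f_p(a_h)=1$ and $-1$ is a square in $\Z_p$, this polynomial is admissible. For the other primes $p\equiv 1\pmod 4$, the same reasoning applies to $f_p=1$.

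Let $p\equiv 3\pmod 4$. By Proposition \ref{prop:nodes}(4), the values $H(b_j)$ are units. Interpolating at the distinct residues of $b_1,\dots,b_k$, we find $P\in\Z_p[x]$ of degree less than $k$ such that $H(b_j)P(b_j)\equiv -2\pmod p$ for all $j$ (if $k=0$, then $P=0$). The polynomial $f_p=1+HP$ has degree at most $n$. Its value is congruent to $-1$ at each $b_j$ and equal to $1$ at all the other nodes, and so it is admissible.
\end{proof}

\section{The global polynomial}\label{sec:global}

We now approximate all the $f_p$ by one polynomial, while also controlling its real roots and its behavior at the primes outside $S$.

\begin{proposition}\label{prop:global}
There is a polynomial $f$ of degree $n$, admissible over $\Z$, with the following properties.
\begin{enumerate}
\item $f\equiv f_p\pmod{p^{4n+4}}$ for every $p\in S$.
\item If $\nu$ is a node and $p\notin S$, then no prime of $\Z[i]$ above $p$ divides both $f(\nu)$ and $f'(\nu)$.
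\item All the roots of $f$ are real, simple, and positive. For $1\leq h\leq s$ and $1\leq j\leq k$, the numbers of roots smaller than $a_h$, $b_j$, and $c_j$ are
\[
2h-2,\qquad 2s+2j-3,\qquad\text{and}\qquad 2s+2j-2,
\]
respectively.
\end{enumerate}
\end{proposition}

\begin{proof}
Let us call the nodes $b_j$, $c_h$, and $z_j$ \emph{free}; exactly $s$ of them are real. Consider vectors $\bm y=(y_\nu)\in V=\R^s\times\C^k$ indexed by the free nodes, and let $V_\Z=\Z^s\times\Z[i]^k$. There is a unique real polynomial $F_{\bm y}$ of degree at most $n$ with the values \eqref{eq:adm}, namely
\[
F_{\bm y}(x)=\sum_{\mu}F_{\bm y}(\mu)\Lambda_\mu(x),\qquad \Lambda_\mu(x)=\prod_{\nu\neq\mu}\frac{x-\nu}{\mu-\nu},
\]
where $\mu$ and $\nu$ run over all the $n+1$ nodes and $F_{\bm y}(\overline{z}_j)=\overline{y}_{z_j}^{\,4}$. Its coefficients are polynomials over $\Z[S^{-1}]$ in the real coordinates of $\bm y$.

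\medskip
\noindent\emph{Step 1: The primes in $S$.} Each $f_p$ is given by the same formula with some $p$-adic parameters. By continuity and the Chinese remainder theorem, there are a positive integer $m_0$, composed of primes from $S$, and a residue class $\mathcal Y\subseteq V_\Z$ modulo $m_0$ such that $F_{\bm y}$ satisfies (1) for all $\bm y\in\mathcal Y$. In particular, such an $F_{\bm y}$ has integer coefficients, and so it is admissible over $\Z$.

\medskip
\noindent\emph{Step 2: The real roots.} For $T\in\R$ and $\bm w\in V$, let $T*\bm w$ be obtained by multiplying the coordinates at the real nodes by $T^2$, and those at the nodes $z_j$ by $T$. The polynomial $F^*_{\bm w}=F_{\bm w}-F_{\bm 0}$ vanishes at all the $a_h$ and satisfies $F^*_{T*\bm w}=T^4F^*_{\bm w}$.

Let $\mathcal U$ be the set of real polynomials of degree $n$ with negative leading coefficient that vanish at $a_1,\dots,a_s$ and have a root in each of the $s-1+2k=n-s$ intervals
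\[
(a_1,a_2),\dots,(a_{s-1},a_s),\qquad (b_1,c_1),(c_1,b_2),\dots,(b_k,c_k),(c_k,\infty).
\]
All their roots are simple, and $\mathcal U$ is a nonempty open subset of the space of polynomials of degree at most $n$ vanishing at the $a_h$. By \eqref{eq:order}, each of its elements is negative at all the $b_j$, positive at all the $c_h$, and has negative derivative at all the $a_h$. In particular, it has the form $F^*_{\bm w}$. Thus
\[
\Omega=\{\bm w\in V: F^*_{\bm w}\in\mathcal U\}
\]
is open and nonempty. It is preserved by $\bm w\mapsto T*\bm w$ for $T>0$, and so it contains arbitrarily large cubes.

Let $\bm w\in\Omega$, and put $\bm y(T)=\bm 1+T*\bm w$, where $\bm 1=(1,\dots,1)$. Then $T^{-4}F_{\bm y(T)}\to F^*_{\bm w}$ as $T\to\infty$. For large $T$, the polynomial $F_{\bm y(T)}$ therefore has $n$ simple real roots close to those of $F^*_{\bm w}$. Since it is decreasing near $a_h$ and has the value $1$ at $a_h$, its root near $a_h$ is greater than $a_h$. Counting the roots, we see that $F_{\bm y(T)}$ satisfies (3) for all large $T$.

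\medskip
\noindent\emph{Step 3: The primes outside $S$.} For a free node $\nu$, consider $y_\nu(T)$ and $D_\nu(T)=F'_{\bm y(T)}(\nu)$ as polynomials in $T$. Let $R_\nu(\bm w)$ be their resultant, with $D_\nu$ taken of formal degree $4$. It is a polynomial over $\Z[i][S^{-1}]$ in the real coordinates of $\bm w$, and we claim that it is nonzero.

As $s\geq 2$, there is a real free node $\mu\neq\nu$. Fix all the coordinates of $\bm w$ except for $w_\mu$, with $w_\nu\neq 0$. Each complex root $T_0$ of $y_\nu(T)$ is nonzero, and
\[
D_\nu(T_0)=C+C'(1+T_0^2w_\mu)^2,
\]
where $C$ and $C'$ do not depend on $w_\mu$. Here $C'\neq 0$, because $\nu$ is a simple root of $\Lambda_\mu$. Hence $R_\nu(\bm w)\neq 0$ for all but finitely many $w_\mu$, which proves the claim.

Since $\Omega$ contains arbitrarily large cubes, we can now fix $\bm w\in\Omega$ such that $\bm 1+\bm w\in\mathcal Y$ and $R_\nu(\bm w)\neq 0$ for all free nodes $\nu$. Let $m_1$ be the product of the primes outside $S$ that divide the norm of some $R_\nu(\bm w)$. Choose a large integer $T$ with
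\[
T\equiv 1\pmod{m_0},\qquad T\equiv 0\pmod{m_1},
\]
and put $f=F_{\bm y(T)}$. Then $\bm y(T)\in\mathcal Y$, and so $f$ is admissible over $\Z$ and satisfies (1) and (3).

It suffices to check (2) for a free node $\nu$. A prime above $p\notin S$ that divides both $f(\nu)$ and $f'(\nu)$ divides $y_\nu(T)$ and $D_\nu(T)$, and therefore also $R_\nu(\bm w)$. But then $p\mid T$ and $y_\nu(T)\equiv 1\pmod p$, a contradiction.
\end{proof}

\section{Signatures of units}\label{sec:signatures}

Let $f$ be as in Proposition \ref{prop:global}.

\begin{lemma}\label{lem:galois}
The Galois group of $f$ over $M$ is $S_n$.
\end{lemma}

\begin{proof}
Every $\ell\in\mathcal L$ splits completely in $M$, and $f\equiv\varphi\pmod\ell$. By Dedekind's theorem and the choice of $\mathcal L$, the Galois group contains permutations of all cycle types. No proper subgroup of a finite group meets all its conjugacy classes.
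\end{proof}

As $f(0)=f(a_1)=1$, the polynomial $x^nf(1/x)\in\Z[x]$ is monic. Let $\rho$ be its root, and put $K=\Q(\rho)$ and $L=K(i)$. Then $K$ is a totally real $S_n$-field and $\rho\in\O_K$. If $\rho_1,\dots,\rho_n$ are the conjugates of $\rho$ in an algebraically closed field of characteristic zero, then
\begin{equation}\label{eq:product}
f(x)=\prod_{r=1}^n(1-x\rho_r).
\end{equation}
We will work with the elements
\[
\ve_h=1-a_h\rho,\qquad \beta_j=b_j\rho-1,\qquad \gamma_j=1-c_j\rho,\qquad \zeta_j=1-z_j\rho,
\]
where $2\leq h\leq s$ and $1\leq j\leq k$. The $\zeta_j$ lie in $L$ and the others in $K$. Each $\ve_h$ is an algebraic integer of norm $f(a_h)=1$, i.e., a unit.

\subsection{Local behavior}

\begin{lemma}\label{lem:two}
The elements $\ve_h$, $\beta_j$, and $\gamma_j$ are squares in every completion of $K$ above $2$. The elements $\zeta_j$ are units and fourth powers in every completion of $L$ above $2$.
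\end{lemma}

\begin{proof}
By \eqref{eq:f2} and Proposition \ref{prop:global}(1), in each such completion we have
\[
\rho^n\equiv 16^n\prod_{h=1}^s(1-a_h\rho)\pmod{16^{n+1}}.
\]
Thus $16\mid\rho$. The product is then congruent to $1$ modulo $16$, and so $(\rho/16)^n\equiv 1\pmod{16}$. Since $n$ is odd, \eqref{eq:fourth} shows that $\rho/16$ is the square of a unit. The elements $\ve_h$, $\gamma_j$, and $\zeta_j$ are congruent to $1$ modulo $16$, and so they are fourth powers. Finally,
\[
256\beta_j=\rho\Big(B_j-\frac{256}{\rho}\Big),
\]
where $\rho$ is a square and the second factor is congruent to $1$ modulo $16$.
\end{proof}

\begin{lemma}\label{lem:generic}
Let $p\notin\{2,p_1,\dots,p_k\}$ be a prime. Then $\beta_j$ and $\gamma_j$ have even valuations at all the primes of $K$ above $p$, and the valuations of $\zeta_j$ at the primes of $L$ above $p$ are divisible by $4$.
\end{lemma}

\begin{proof}
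Fix any embedding $\Q(i)\to\overline{\Q}_p$, and let $\nu$ be $b_j$, $c_j$, or $z_j$. The numbers $\alpha_r=1-\nu\rho_r\in\overline{\Q}_p$ are integral, and \eqref{eq:product} gives
\[
f(\nu)=\prod_r\alpha_r,\qquad f'(\nu)=-\sum_r\rho_r\prod_{r'\neq r}\alpha_{r'}.
\]
At least one of these two values is a unit. For $p\in S$, this follows from Lemma \ref{lem:other} and Proposition \ref{prop:global}(1), and for $p\notin S$ from Proposition \ref{prop:global}(2). Hence at most one $\alpha_r$ is a nonunit, and every $v_p(\alpha_r)$ is $0$ or $v_p(f(\nu))$. By \eqref{eq:adm}, the latter number lies in $2\Z$ if $\nu$ is real, and in $4\Z$ if $\nu=z_j$. The valuations in the statement are integer multiples of the $v_p(\alpha_r)$.
\end{proof}

\begin{lemma}\label{lem:pj}
For each $j$, there is a prime $\p_j$ of $K$ above $p_j$ that splits in $L$ as $\PP_j\overline{\PP}_j$ and has the following properties.
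\begin{enumerate}
\item All the $\beta_h$ and $\gamma_h$ are units at the primes of $K$ above $p_j$ different from $\p_j$.
\item The element $\zeta_j$ has valuation $3$ at $\PP_j$, valuation $1$ at $\overline{\PP}_j$, and is a unit at the other primes of $L$ above $p_j$.
\item For $h\neq j$, the element $\zeta_h$ is a unit at all the primes of $L$ above $p_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p=p_j$. We have $f\equiv f_p\pmod{p^5}$, and so \eqref{eq:valspecial} holds also for $f$. By Lemma \ref{lem:special} and Hensel's lemma, $f$ has a root $\theta\in\Z_p[i]$ with $\theta\equiv\theta_0\pmod{p^4}$. This root is a unit and does not lie in $\Q_p$. The embedding $\rho\mapsto 1/\theta$ thus defines a prime $\p_j$ of $K$ with completion $\Q_p(i)$. This prime is unramified over $\Q$ and splits in $L$.

Number the conjugates of $\rho$ in $\overline{\Q}_p$ so that $\rho_1=1/\theta$ and $\rho_2=1/\overline{\theta}$. By Proposition \ref{prop:nodes}(3),
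\[
\big(v_p(1-\nu\rho_1),\,v_p(1-\nu\rho_2)\big)=
\begin{cases}
(1,1)&\text{if }\nu\in\{b_j,c_j,\dots,c_k\},\\
(3,1)&\text{if }\nu=z_j.
\end{cases}
\]
All the factors $1-\nu\rho_r$ of $f(\nu)$ are integral. Comparing with \eqref{eq:valspecial}, we see that for the nodes just listed, the factors with $r\geq 3$ are units. For the other nodes $b_h$, $c_h$, and $z_h$, all the factors are units. The two embeddings of $L$ over $\Q(i)$ given by $\rho\mapsto\rho_1$ and $\rho\mapsto\rho_2$ define the two primes above $\p_j$, which we call $\PP_j$ and $\overline{\PP}_j$, respectively. The statements (1)--(3) follow.
\end{proof}

\subsection{The group of signatures}

Order the real embeddings of $K$ so that the roots $1/\sigma_r(\rho)$ of $f$ increase with $r$. Let $\bm e_m\in\F_2^n$ be the vector whose first $m$ coordinates are $1$ and the others are $0$. The vectors $\bm e_1,\dots,\bm e_n$ form a basis of $\F_2^n$.

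\begin{proposition}\label{prop:rank}
The space $\sgn(\O_K^\times)$ has the basis $\bm e_2,\bm e_4,\dots,\bm e_{2s-2},\bm e_n$. In particular, $K$ has unit signature rank $s$.
\end{proposition}

\begin{proof}
The roots of $f$ are positive. Therefore, for real $\nu$, the number $1-\nu\sigma_r(\rho)$ is negative exactly when the $r$-th root is smaller than $\nu$. By Proposition \ref{prop:global}(3),
\begin{equation}\label{eq:signs}
\sgn(\ve_h)=\bm e_{2h-2},\qquad \sgn(\beta_j)=\bm e_{2s+2j-3}+\bm e_n,\qquad \sgn(\gamma_j)=\bm e_{2s+2j-2}.
\end{equation}
The $s$ independent vectors in the statement are thus the signatures of the units $\ve_2,\dots,\ve_s$, and $-1$. It remains to show that the rank is at most $s$.

By Lemmas \ref{lem:two}, \ref{lem:generic}, and \ref{lem:pj}, we have $\zeta_j\O_L=\PP_j^3\,\overline{\PP}_j\,\mathfrak A_j^4$ for some ideal $\mathfrak A_j$, and $\zeta_j$ is a fourth power at the primes above $2$. By Lemma \ref{lem:quartic}, every unit of $K$ is a square modulo each of $\p_1,\dots,\p_k$.

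The same three lemmas show that each of the elements $\ve_h$, $\beta_j$, and $\gamma_j$ satisfies the assumptions of Lemma \ref{lem:quadratic}. Hence $\sgn(\O_K^\times)$ is orthogonal to all the vectors in \eqref{eq:signs}. There are $s-1+2k=n-s$ of these vectors. They are linearly independent, because the indices $2h-2$, $2s+2j-3$, and $2s+2j-2$ are distinct and lie between $1$ and $n-1$. Therefore $\dim\sgn(\O_K^\times)\leq s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Given a number field, let $M$ be a finite Galois extension of $\Q$ containing it and $i$. By Lemma \ref{lem:galois} and Proposition \ref{prop:rank}, the field $K$ constructed above is a totally real $S_n$-field of unit signature rank $s$, and its Galois closure is linearly disjoint from $M$. As $M$ can be chosen to contain any finite collection of such fields, there are infinitely many of them.
\end{proof}

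\section{Narrow class groups and universal forms}\label{sec:appl}

The following two consequences of a small signature rank are standard, and we include their short proofs. Let $\Cl_K$ and $\Cl_K^+$ be the class group and the narrow class group of $K$, written additively. A quadratic form $Q$ over $K$ is \emph{classical} if its symmetric Gram matrix has entries in $\O_K$. It is \emph{universal} if it is totally positive definite and represents all the totally positive elements of $\O_K$ over $\O_K$.

\begin{proposition}\label{prop:appl}
Let $K$ be a totally real field of odd degree $n$ and of unit signature rank $s=\frac{n+1}{2}-k$, where $k\geq 0$. Then
\begin{enumerate}
\item $\Cl_K^+$ contains $(\Z/4\Z)^k\times(\Z/2\Z)^{(n-1)/2}$,
\item every classical universal form over $K$ has at least $2^{n-s}$ variables.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The kernel $W$ of the map $\Cl_K^+\to\Cl_K$ is isomorphic to $\F_2^n/\sgn(\O_K^\times)$, and so it has dimension $n-s=k+\frac{n-1}{2}$. The dimension of its image in $\Cl_K^+/2\Cl_K^+$ is the difference of the $2$-ranks of $\Cl_K^+$ and $\Cl_K$. The Armitage--Fr\"ohlich theorem \cite{AF} (see also \cite{DV}) says that this difference is at most $\frac{n-1}{2}$. Therefore $W$ has a basis whose first $k$ elements are of the form $2g_1,\dots,2g_k$. The classes $g_1,\dots,g_k$ and the rest of this basis generate the required subgroup.

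(2) Modulo squares of units, there are $2^{n-s}$ classes of totally positive units. For each of them, choose a vector over $\O_K$ on which $Q$ takes a value in this class. Let $\bm v$ and $\bm w$ be two of these vectors, and let $B$ be the bilinear form with $B(\bm v,\bm v)=Q(\bm v)$. The vectors are not proportional, and so $Q(\bm v)Q(\bm w)-B(\bm v,\bm w)^2$ is totally positive. Hence the algebraic integer $B(\bm v,\bm w)$ has norm of absolute value less than $1$, and it must be zero. The $2^{n-s}$ vectors are thus pairwise orthogonal, and therefore linearly independent.
\end{proof}

Corollary \ref{cor:main} follows by applying this proposition to the fields from Theorem \ref{thm:main} with $s=\lceil (n+1)/3\rceil$, for which $k=\lfloor(n+1)/6\rfloor$ and $n-s=\lfloor(2n-1)/3\rfloor$.

\section{Other signature ranks}\label{sec:other}

The lower limit in Theorem \ref{thm:main} comes from counting the nodes. We need $s$ nodes $a_h$, further $2k$ real nodes to separate the last $2k+1$ roots, and $2k$ nonreal nodes for the primes $\p_j$. Interpolation allows $s+4k\leq n+1$, which is the same as $s\geq(n+1)/3$. For smaller $s$, the squares and fourth powers in \eqref{eq:adm} would have to satisfy $n+1-3s$ linear relations, and we have not solved these equations. In particular, our results do not decide whether every odd degree admits a totally real field with a totally positive system of fundamental units.

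For $s>(n+1)/2$, the difficulty is of a different kind, as one has to produce units with many signatures. Our lower bound on the rank uses only the units $\ve_h$ and $-1$, whose signatures never span a space of dimension greater than $(n+1)/2$.

\end{document}
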